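\documentclass{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}

\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sech}{sech}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\scp}[2]{\langle #1,#2\rangle}
\newcommand{\X}{\mathcal{X}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\Sig}{\mathcal{S}}
\newcommand{\Lh}{\widehat{L}}
\newcommand{\Ph}{\widehat{P}}
\newcommand{\fh}{\widehat{f}}

\begin{document}
\title[The Cost of Preconditioned Fractional Diffusion Solvers]{The Cost of Preconditioned Solvers For Fractional Diffusion Operators}
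\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Fractional Laplace, Reduced Basis Method, Preconditioning, Complexity, Lower bounds, Zolotar\"ev problem}
\subjclass[2020]{Primary 65F60, 65F08, 65Y20; Secondary 65N30, 41A20, 47B35}

\begin{abstract}
Reduced basis, rational Krylov, and quadrature methods approximate $u(s)=L^{-s}f$ by means of shifted problems, and they are usually compared by the number of these problems. At large scale the shifted problems are solved iteratively, so that the actual expense is the number of preconditioner applications. We determine this number for the best deterministic algorithm in the worst case, including its leading constant. If the spectrum of $L$ lies in $[1,\kappa]$ and the preconditioners guarantee the conjugate gradient rate $\varrho$, then accuracy $\eps$ costs
\[
\frac{1+o(1)}{4\pi^2\ln(1/\varrho)}\int_0^{\ln\kappa}\big(\ln(1/\eps)-sy\big)_+^2\,dy
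\]
applications, provided that $\kappa$ outgrows every power of $\ln(1/\eps)$. On fine meshes this is $\ln^3(1/\eps)/(12\pi^2s\ln(1/\varrho))$. The lower bound covers all adaptive strategies. In particular, warm starts, recycling, and relaxed tolerances cannot remove any of the three logarithms.

The bound is attained by a new reduced basis scheme which improves the size and the accuracy of its basis simultaneously. It delivers the solutions of all larger orders at no additional cost, and a variant is optimal for the entire family $(u(s))_{s\in(0,1)}$.
\end{abstract}

\maketitle

\section{Introduction}
Fractional powers of elliptic operators have become a standard modelling tool, and much work has gone into their efficient evaluation. The guiding example is
\begin{align}\label{eq:model}
\begin{aligned}
(-\Delta)^su&=f,\quad&&\text{in }\Omega,\\
u&=0,&&\text{on }\partial\Omega,
\end{aligned}
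\end{align}
where $\Omega$ is a bounded Lipschitz domain, $s\in(0,1)$, and the power is defined spectrally. A finite element discretization of \eqref{eq:model} leads to $u(s)=L^{-s}f$ for a symmetric operator $L$ whose spectrum, after scaling, lies in $[1,\kappa]$. Since the order is often a parameter to be fitted, one would like to have $u(s)$ for many values of $s$.

The sinc quadrature of \cite{BP,BLP} and the best uniform rational approximation of \cite{BURA} replace $u(s)$ by a combination of solutions to shifted problems $(L+t)v=f$. Tensor product discretizations of the extension problem can be written in the same form \cite{Hof}. By a theorem of Stahl \cite{Stahl}, the best rational approximation of $x^{-s}$ on $[1,\infty)$ needs asymptotically $\ln^2(1/\eps)/(4\pi^2s)$ shifts for accuracy $\eps$.

Reduced basis methods use the shifted solutions as snapshots which serve many orders at once. Danczul and Sch\"oberl \cite{DS1,DS2} place the shifts at Zolotar\"ev points and show that $\mathcal{O}(\ln\kappa\ln(1/\eps))$ of them suffice. A greedy selection is analyzed in \cite{BGZ}. These schemes are rational Krylov methods \cite{DH}, for which further choices of poles and error bounds are given in \cite{MR,DHS}.

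All of these results count exact solves. For large problems, each solve is an iteration with a preconditioner that is robust in the shift, such as a multigrid cycle \cite{OR} or a multilevel method \cite{BPV}. This contributes another factor $\ln(1/\eps)$, and the total work becomes cubic in the number of digits, whereas it is linear for the Poisson problem. The extra factor looks avoidable, because the shifted problems are closely related and many of them carry little weight. Relaxed inner tolerances are studied in \cite{SS,EH,GS,KF}, and stopping criteria for quadrature methods in \cite{Otsuka}. The method of \cite{LZZ} builds the whole reduced space from a single run of the preconditioned conjugate gradient method, and \cite{RH} proposes a general framework for preconditioning matrix functions. How much such ideas can gain appears to have been unknown. The lower bounds that we are aware of concern the degree of rational approximants \cite{Stahl} or products with a single matrix \cite{Nem,DEM}. They do not see the error of a preconditioner.

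This paper answers the question. We consider all deterministic algorithms that may multiply by $L$ and apply preconditioners for arbitrary shifts. If these guarantee the conjugate gradient rate $\varrho$, then the least number of applications that ensures accuracy $\eps$ is asymptotically
\begin{align}\label{eq:intro}
\frac{k^3-(k-s\ln\kappa)_+^3}{12\pi^2s\,\ln(1/\varrho)},\qquad k:=\ln(1/\eps),
\end{align}
see Theorem \ref{th:key}. The cubic growth is therefore intrinsic. On fine meshes, one fractional problem costs as much as $k^2/(12\pi^2s)$ Poisson problems solved by conjugate gradients, which is one third of Stahl's number. The entire family $(u(s))_{s\in(0,1)}$ costs $k^2\ln\kappa/(4\pi^2\ln(1/\varrho))$ applications.

The lower bound rests on two observations about a suitable model problem. An accurate approximation of the single vector $u(s)$ forces a whole parallelepiped, of dimension up to $\mathcal{O}(k^2)$, to be nearly contained in the space known to the algorithm. On the other hand, one application of an adverse preconditioner reduces the volume of this parallelepiped modulo the known space by at most the factor $\varrho$. The resisting oracle that turns this into a statement on all algorithms follows Nemirovsky \cite{Nem}, and the use of a determinant to measure progress is reminiscent of \cite{Mor}. The matching algorithm applies nested iteration \cite{Hack} to the shift variable, on spaces generated by Zolotar\"ev's rational functions.

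The paper is structured as follows. Section \ref{sec:prelim} fixes the cost model and collects two classical tools. Section \ref{sec:rbm} presents the algorithm and bounds its cost. In Section \ref{sec:analysis} we prove the lower bound and deduce \eqref{eq:intro}. Section \ref{sec:ex} compares the result with established methods and describes its limits. Two technical proofs are deferred to the Appendix.

\section{Notation and Preliminaries}\label{sec:prelim}
All spaces are real, and inequalities between symmetric operators are meant in the sense of quadratic forms. We write $\|v\|_A^2:=\scp{Av}{v}$ and $a_+:=\max\{a,0\}$, and $a\sim b$ means that $a/b\to1$. Throughout, $\kappa>1$, $\eps\in(0,1)$, and $k:=\ln(1/\eps)$. The finite element space, equipped with the $L_2$ inner product, is identified with $\R^N$. Balakrishnan's formula reads
\begin{align}\label{eq:bal}
x^{-s}=c_s\int_0^\infty\frac{t^{-s}}{x+t}\,dt,\qquad c_s:=\frac{\sin(\pi s)}{\pi},\qquad x>0.
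\end{align}

\subsection{The cost model}
We fix a number $\Lambda>1$, the quality of the preconditioners, and set
\[
\varrho:=\frac{\sqrt\Lambda-1}{\sqrt\Lambda+1}.
\]
\begin{Def}\label{def:model}
An \emph{instance} of dimension $N$ consists of a unit vector $f\in\R^N$ and symmetric matrices $L$ and $P_t$, $t\geq0$, such that
\begin{align}\label{eq:instance}
1\leq L\leq\kappa,\qquad (L+t)^{-1}\leq P_t\leq\Lambda(L+t)^{-1}.
\end{align}
An \emph{algorithm} is a deterministic procedure which knows $N$, $\kappa$, $\Lambda$, $\eps$, and $f$. It accesses the instance through \emph{products} $v\mapsto Lv$ and \emph{preconditioning steps} $(t,v)\mapsto P_tv$. Each request may depend in any way on the earlier answers, and all other computations are free. The algorithm is \emph{$\eps$-accurate on} $I\subset(0,1)$ if, for every instance, it returns vectors $\tilde u(s)$ with
\[
\|\tilde u(s)-L^{-s}f\|\leq\eps,\qquad s\in I.
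\]
By $n(\eps,\kappa;I)$ we denote the least $n$ such that in every dimension there is an algorithm, $\eps$-accurate on $I$, which never uses more than $n$ preconditioning steps or more than $n$ products.
\end{Def}
The model contains every single-mesh method of the Introduction whose inner solves use such preconditioners, with any choice of shifts, initial guesses, tolerances, deflation spaces, and Galerkin projections. Complex shifts are included as long as they are treated by real preconditioners of the form \eqref{eq:instance}. For $\sigma\in[0,1)$ we abbreviate
\[
H_\sigma:=\frac1{4\pi^2}\int_0^{\ln\kappa}(k-\sigma y)_+^2\,dy,\qquad Y_\sigma:=\min\{\ln\kappa,k/\sigma\},
\]
with $k/0:=\infty$, and note that $H_\sigma\geq k^2Y_\sigma/(12\pi^2)$.

\subsection{Two classical estimates}
The first one is the convergence bound for the preconditioned conjugate gradient method with initial guess zero, see e.g., \cite{Saad}.
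\begin{Lemma}\label{lm:pcg}
Let $t\geq0$, $v\in\R^N$, and $\delta\in(0,1)$. With $\lceil\ln(2/\delta)/\ln(1/\varrho)\rceil$ preconditioning steps and as many products one obtains $y$ and $Ly$ such that
\[
\|v-(L+t)y\|_{(L+t)^{-1}}\leq\delta\|v\|_{(L+t)^{-1}}.
\]
\end{Lemma}
We call this a \emph{solve with tolerance} $\delta$. The second estimate concerns Zolotar\"ev's third problem.
\begin{Lemma}\label{lm:zol}
Let $B>1$ and $p\in\N$. There is a real rational function $r$, with numerator and denominator of degree at most $p$, such that $|r|\geq1$ on $(-\infty,0]$ and
\[
\max_{[1,B]}|r|\leq Z:=4\exp\Big(-\frac{\pi^2p}{\ln(16B)}\Big).
\]
\end{Lemma}
\begin{proof}
For the intervals $[1,\alpha]$ and $[-\alpha,-1]$ the corresponding statement holds with $\ln(4\alpha)$ in place of $\ln(16B)$, see \cite[Section 3]{BT}. A real M\"obius map sends them to $[1,B]$ and $[-\infty,0]$ if $(1+\alpha)^2=4\alpha B$, and then $\alpha\leq4B$.
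\end{proof}

\section{Reduced Basis Approximation}\label{sec:rbm}
We split the integral \eqref{eq:bal} into intervals of fixed logarithmic length. On each of them we approximate $t\mapsto(L+t)^{-1}f$ by a vector-valued rational function, whose coefficients form the reduced basis. These coefficients are computed in stages. Each stage adds new coefficients and corrects the old ones, using only solves with a coarse tolerance.

\subsection{Approximation on one interval}
Fix $B=e^\ell>1$ and $p$ so large that $Z\leq1/2$. Let $q$ be the denominator of the function $r$ from Lemma \ref{lm:zol} in lowest terms, and set
\[
\X_j:=\{\phi/q^j:\ \phi\text{ is a polynomial of degree}\leq j(p+1)\}\subset L_2(1,B),\qquad j\geq0.
\]
These spaces are nested, and their union is dense because it contains the polynomials. Let $\Delta_j$ be the orthogonal projection onto $\X_j\ominus\X_{j-1}$, where $\X_{-1}:=\{0\}$. Let $T$ be multiplication by $t$, let $T_M$ be its compression to $\X_M$, and $T_\infty:=T$. Since $T\X_j\subset\X_{j+1}$, the operator $T$ is block tridiagonal. We also need the weight
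\[
D:=\sum_{j\geq0}Z^j\Delta_j,
\]
which is invertible on each $\X_M$. The next lemma derives decay from approximation in the manner of \cite{DMS}.
\begin{Lemma}\label{lm:decay}
For $x\geq0$, $M\in\N\cup\{\infty\}$, and $i,j\leq M$ there holds
\begin{align}\label{eq:decay}
\|\Delta_j(x+T_M)^{-1}\Delta_i\|\leq\frac{Z^{|i-j|-1}}{x+1}.
\end{align}
Consequently, for finite $M$ and $s\in(0,1)$,
\begin{gather}
\|D(x+T_M)^{-1}D^{-1}\|\leq\frac{M+1}{Z},\qquad\|DT_MD^{-1}\|\leq\frac{3B}{Z},\label{eq:weighted}\\
\|\Delta_j(x+T)^{-1}t^{-s}\|\leq\frac{\sqrt B\,(j+2)Z^{j-2}}{x+1}.\label{eq:output}
\end{gather}
\end{Lemma}
\begin{proof}
For $|i-j|\leq1$, \eqref{eq:decay} follows from $T_M\geq1$. By symmetry and continuity we may thus assume $j\geq i+2$ and $q(-x)\neq0$. Let $g\in\X_i$. Then $w:=(x+T_M)^{-1}g$ is the orthogonal projection of $g/(x+t)$ onto $\X_M$ with respect to the norm $\|\cdot\|_{x+T}$. The function
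\[
\tilde w(t):=\frac{g(t)}{x+t}\bigg(1-\Big(\frac{r(t)}{r(-x)}\Big)^{j-1-i}\bigg)
\]
belongs to $\X_{j-1}$, as the bracket vanishes at $t=-x$. Hence
\[
\|\Delta_jw\|\leq\|w-\tilde w\|\leq\frac{\|g/(x+t)-\tilde w\|_{x+T}}{\sqrt{x+1}}\leq\frac{Z^{j-1-i}}{x+1}\|g\|,
\]
which proves \eqref{eq:decay}. The first operator in \eqref{eq:weighted} consists of $(M+1)^2$ blocks of norm at most $1/Z$, and the second one is block tridiagonal with blocks of norm at most $B/Z$. Finally, \eqref{eq:bal} and \eqref{eq:decay}, applied to the function $1\in\X_0$, give $\|\Delta_it^{-s}\|\leq\sqrt BZ^{i-1}$. A second application of \eqref{eq:decay} and $\sum_{i\geq0}Z^{|i-j|+i}\leq(j+2)Z^j$ yield \eqref{eq:output}.
\end{proof}
Let $A:=L/a$ for some $a>0$. A shifted problem for $A$ is a multiple of one for $L$, so Lemma \ref{lm:pcg} applies to it. We regard the elements of $\X_M\otimes\R^N$ as vector-valued functions of $t$. The operator $A$ acts on their second factor, and $T$, $D$, $\Delta_j$ act on the first one.
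\begin{Def}[Nested reduced basis algorithm]\label{def:alg}
Let $K\geq1$ and a number of stages $J\in\N$ be given. Let $\mu\in\N$ be minimal such that $M_*:=J\mu$ satisfies
\begin{align}\label{eq:mu}
2B^2(M_*+3)^2Z^{2M_*-2}\leq e^{-K},\qquad\text{and set}\qquad\delta:=\frac{Z^{2\mu+2}}{40B^{5/2}(M_*+1)^2}.
\end{align}
Start with $W_0:=0$ and write $R_M:=1\otimes f-(A+T)W_M$ for the residual. For $M=\mu,2\mu,\dots,M_*$ define $W_M\in\X_M\otimes\R^N$ as follows.
\begin{enumerate}
\item Choose an orthonormal basis of $\X_M$ in which $DT_MD^{-1}$ is an upper triangular matrix $U$. Let $F_i\in\R^N$ be the coefficients of $F:=DR_{M-\mu}$ in this basis.
\item For $i=\dim\X_M,\dots,1$ compute $V_i$ by a solve with tolerance $\delta$ of
\[
(A+U_{ii})V_i\approx v_i:=F_i-\sum_{j>i}U_{ij}V_j.
\]
\item Set $W_M:=W_{M-\mu}+D^{-1}V$, where $V$ has the coefficients $V_i$.
\end{enumerate}
\end{Def}
\begin{Rem}
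The algorithm is well-defined. There holds $R_{M-\mu}\in\X_M\otimes\R^N$, and $DT_MD^{-1}$ is similar to $T_M$. It therefore has a real Schur form with diagonal entries $U_{ii}\in[1,B]$. The residuals need no further products, since every solve also returns $AV_i$.
\end{Rem}
\begin{Th}\label{th:interval}
For all $s\in(0,1)$ there holds
\begin{align}\label{eq:interr}
\Big\|\int_1^Bt^{-s}\big((A+t)^{-1}f-W_{M_*}(t)\big)\,dt\Big\|\leq e^{-K}.
\end{align}
The number of preconditioning steps, and that of products, is at most
\begin{align}\label{eq:intcost}
\frac{(1+1/J)(p+1)}{4\ln(1/Z)}\,\frac{K^2}{\ln(1/\varrho)}+\mathcal{O}(K\ln(K+1)),
\end{align}
where the hidden constant depends only on $B$, $p$, $J$, and $\varrho$.
\end{Th}
\begin{proof}
We use the norms $|v|:=\|v\|_{(A+1)^{-1}}$ and $|W|^2:=\int_1^B|W(t)|^2dt$. After expansion in an eigenbasis of $A$, the bounds \eqref{eq:decay} and \eqref{eq:weighted} carry over to $|\cdot|$ with $A$ in place of $x$.

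Consider one stage and its defect $E:=F-(A+DT_MD^{-1})V$. Its coefficients are $E_i=v_i-(A+U_{ii})V_i$, and $U_{ii}\in[1,B]$ implies $|E_i|\leq\sqrt B\,\delta|v_i|$. By \eqref{eq:weighted}, the strictly triangular part of $U$ has norm at most $4B/Z$, and $|V|\leq(M+1)Z^{-1}(|F|+|E|)$. Thus
\[
|E|\leq\sqrt B\,\delta\,\frac{5B(M+1)}{Z^2}(|F|+|E|)\leq\frac\vartheta2(|F|+|E|),\qquad\vartheta:=\frac{Z^{2\mu}}{4B(M_*+1)},
\]
so that $|E|\leq\vartheta|DR_{M-\mu}|$. By construction, $(A+T_M)W_M=1\otimes f-D^{-1}E$. Using the tridiagonal structure of $T$ and Lemma \ref{lm:decay}, we obtain
\[
R_M=D^{-1}E-\Delta_{M+1}T\Delta_MW_M,\qquad|\Delta_MW_M|\leq\sqrt BZ^{M-1}+\frac{M+1}{Z^{M+1}}|E|.
\]
It follows that
\[
|DR_M|\leq B^{3/2}Z^{2M}+\big(1+B(M+1)\big)|E|\leq B^{3/2}Z^{2M}+\tfrac12Z^{2\mu}|DR_{M-\mu}|.
\]
Since $|DR_0|\leq\sqrt B$, induction gives $|DR_M|\leq2B^{3/2}Z^{2M}$.

The integral in \eqref{eq:interr} equals $\int_1^Bt^{-s}(A+t)^{-1}R_{M_*}(t)\,dt$. Let $R^x\in\X_{M_*+1}$ be the component of $R_{M_*}$ along an eigenvector of $A$ with eigenvalue $x$. By \eqref{eq:output}, the corresponding component of the integral satisfies
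\[
|\scp{(x+T)^{-1}t^{-s}}{R^x}|\leq\frac{\sqrt B\,(M_*+3)^2}{Z^2(x+1)}\|DR^x\|.
\]
Summing the squares, we bound the error by $\sqrt B(M_*+3)^2Z^{-2}|DR_{M_*}|$, and \eqref{eq:mu} yields \eqref{eq:interr}.

The algorithm performs $(p+1)\mu J(J+1)/2+J$ solves. By Lemma \ref{lm:pcg}, each one takes $2\mu\ln(1/Z)/\ln(1/\varrho)+\mathcal{O}(\ln(K+1))$ steps. Together with $2J\mu\ln(1/Z)=K+\mathcal{O}(\ln(K+1))$ this proves \eqref{eq:intcost}.
\end{proof}

\subsection{Approximation of the solution map}
Intervals with large shifts carry little weight in \eqref{eq:bal} and need fewer digits. This leads to the integral $H_\sigma$.
\begin{Th}[Cost of the reduced basis algorithm]\label{th:upper}
Fix $\sigma\in[0,1)$ and let $I=[\sigma,1)\cap(0,1)$. Let $\eps\to0$ and $\kappa\to\infty$. If $\sigma=0$, assume in addition that $\ln\ln\kappa=o(k)$. Then
\[
n(\eps,\kappa;I)\leq(1+o(1))\frac{H_\sigma}{\ln(1/\varrho)}.
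\]
\end{Th}
\begin{proof}
Fix $\ell$, $p$, and $J$, and set
\[
\nu:=\Big\lceil\frac1\ell\min\Big\{\ln(2\kappa),\frac{k+\ln4}{\sigma}\Big\}\Big\rceil,\qquad j_0:=\lceil\log_2(8/\eps)\rceil.
\]
We split $L^{-s}f=c_s\int_0^\infty t^{-s}(L+t)^{-1}f\,dt$ at $t=1$ and $t=B^\nu$, and approximate each of the three parts within $\eps/4$.

For $t\leq1$ we have $(L+t)^{-1}=\sum_{j\geq1}(1-t)^{j-1}(L+1)^{-j}$. Let $w_0:=f$, and let $w_{j}$ result from a solve of $(L+1)w=w_{j-1}$ with tolerance $\delta:=\eps/32$. Since $L+1\geq2$, induction shows $\|w_j-(L+1)^{-j}f\|\leq((1+\delta)/2)^j-2^{-j}$. Hence $\sum_{j=1}^{j_0}(1-t)^{j-1}w_j$ approximates $(L+t)^{-1}f$ within $4\delta+2^{-j_0}\leq\eps/4$. This suffices, because $c_s\int_0^1t^{-s}dt\leq1$. The cost is $\mathcal{O}(k^2)$.

For $t\geq B^\nu$ we use $c_s\int_{B^\nu}^\infty t^{-s-1}dt\leq B^{-\nu s}$. If $B^\nu<2\kappa$, then $B^{-\nu\sigma}\leq\eps/4$ and we drop this part. Otherwise we replace $(L+t)^{-1}$ by $\sum_{j<j_0}(-L)^jt^{-j-1}$, with an error of at most $2^{-j_0}/t$. This takes $\mathcal{O}(k)$ products.

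For $j=0,\dots,\nu-1$ there holds
\[
\int_{B^j}^{B^{j+1}}t^{-s}(L+t)^{-1}f\,dt=B^{-js}\int_1^Bt^{-s}(B^{-j}L+t)^{-1}f\,dt.
\]
We apply Theorem \ref{th:interval} with $a=B^j$ and $K=K_j:=(k-\sigma j\ell)_++\ln(4\nu)$. For $s\in I$, each interval contributes an error of at most $\eps/(4\nu)$.

By assumption, $Y_\sigma\to\infty$, $\nu=\mathcal{O}(Y_\sigma)$, and $\ln\nu=o(k)$. Therefore,
\[
\ell\sum_{j<\nu}K_j^2\leq4\pi^2H_\sigma+\mathcal{O}\big(k^2+kY_\sigma\ln(4\nu)\big)=(4\pi^2+o(1))H_\sigma.
\]
The remainders in \eqref{eq:intcost} and the two outer parts cost $o(H_\sigma)$. We conclude that
\[
\limsup\frac{n(\eps,\kappa;I)\ln(1/\varrho)}{H_\sigma}\leq\Big(1+\frac1J\Big)\frac{\pi^2(p+1)}{\ell\ln(1/Z)}.
\]
The right-hand side tends to $1+\ell^{-1}\ln16$ as $p,J\to\infty$, and $\ell$ is arbitrary.
\end{proof}

\subsubsection{Computational aspects}
The shifts are real and positive. The matrices $U$ have size $\mathcal{O}(k)$ and depend neither on the instance nor on $s$. For fixed $\ell$, $p$, and $J$, each interval requires $\mathcal{O}(k^2)$ vector operations, so that the work which is free in Definition \ref{def:model} is of the same order as the work which is counted. The offline phase produces $\mathcal{O}(kY_\sigma)$ vectors. In the online phase, $\tilde u(s)$ is a linear combination of them whose coefficients are scalar integrals.

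\section{Analysis}\label{sec:analysis}
We now show that no algorithm does better. Let $n_0$ be the number of terms of a function $Q(x)=\sum_j\omega_j/(x+\tau_j)$, $\tau_j\geq0$, with $|Q(x)-x^{-s}|\leq\eps$ on $[1,\kappa]$. For fixed $s$, the quadrature of \cite{BP,BLP} gives $n_0=\mathcal{O}(k^2)$.
\begin{Th}[Lower bound]\label{th:lower}
There is an absolute constant $C$ with the following property. Let $s\in(0,1)$ and $k\geq2$. Suppose that an algorithm is $\eps$-accurate on $\{s\}$ in some dimension $N\geq3(n+m+1)+n_0$, and that it uses at most $n$ preconditioning steps and at most $m$ products. Then
\[
n\ln\frac1\varrho\geq\frac1{4\pi^2}\int_0^Y(k-sy)^2\,dy-CkY\ln\frac{kY}{\sin(\pi s)}
\]
whenever
\begin{align}\label{eq:Y}
1\leq Y\leq\min\Big\{\frac ks,\ \ln\frac{\kappa}{4(m+1)^2}\Big\}.
\end{align}
\end{Th}
Together with Theorem \ref{th:upper}, this gives the main result.
\begin{Th}[Complexity of fractional diffusion]\label{th:key}
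Fix $\Lambda>1$ and $s\in(0,1)$. Let $\eps\to0$ and $\kappa\to\infty$ such that $\ln k=o(\ln\kappa)$. Then
\[
n(\eps,\kappa;\{s\})\sim n(\eps,\kappa;[s,1))\sim\frac{k^3-(k-s\ln\kappa)_+^3}{12\pi^2s\,\ln(1/\varrho)}.
\]
If also $\ln\ln\kappa=o(k)$, then
\[
n(\eps,\kappa;(0,1))\sim\frac{k^2\ln\kappa}{4\pi^2\ln(1/\varrho)}.
\]
\end{Th}
\begin{proof}
The right-hand sides are $H_s/\ln(1/\varrho)$ and $H_0/\ln(1/\varrho)$, so Theorem \ref{th:upper} provides the upper bounds. In particular, $m:=n(\eps,\kappa;I)=\mathcal{O}(k^2\ln\kappa)$ in all cases, whence $\ln(m+1)=o(\ln\kappa)$. We apply Theorem \ref{th:lower} with the largest $Y$ allowed by \eqref{eq:Y}, for which $Y\sim Y_s$. As the integrand decreases, the main term is at least $(Y/Y_s)H_s$. The remainder is $\mathcal{O}(kY_s\ln k)=o(H_s)$. For $I=(0,1)$ we use the order $s=1/\ln\kappa$. Then $Y\sim\ln\kappa$ and $k-sy\geq k-1$ on $[0,Y]$, while the logarithm in the remainder is $\mathcal{O}(\ln k+\ln\ln\kappa)=o(k)$.
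\end{proof}
\begin{Rem}
The same proof shows that the lower bounds persist if $\kappa^{o(1)}$ products are granted for free. Some restriction on products and on $\kappa$ is necessary, since polynomial approximation solves the problem with $\mathcal{O}(\sqrt\kappa\,k)$ products and no preconditioner.
\end{Rem}
The rest of this section proves Theorem \ref{th:lower}.

\subsection{A model operator}
Let $H^2$ be the Hardy space of the unit disc, restricted to functions with real Taylor coefficients, and let $S$ be multiplication by the variable $\zeta$. By a \emph{multiplier} we mean a real rational function $g$ with $|g|\leq1$ on the closed disc. For $z\in[0,1)$ we set
\[
\xi_z(\zeta):=\frac{\sqrt{1-z^2}}{1-z\zeta},\qquad b_z(\zeta):=\frac{\zeta-z}{1-z\zeta},\qquad C_z:=b_z(S).
\]
The unit vector $\xi_z$ satisfies $\scp v{\xi_z}=\sqrt{1-z^2}\,v(z)$. For every multiplier, $g(S^*)=g(S)^*$ is a contraction with $g(S^*)\xi_z=g(z)\xi_z$. The operator $C_z$ is an isometry, and
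\begin{align}\label{eq:Cz}
C_z^*\xi_z=0,\qquad(1-z^2)(1-zS)^{-1}=1+zC_z.
\end{align}
We work in $\Hil:=H^2\otimes\ell_2$. If $e$ is a coordinate vector of $\ell_2$, we call $H^2\otimes e$ a \emph{channel}, and $S$ acts on each channel separately. The model operator is
\[
\Lh:=\frac{\kappa+1}2-\beta(S+S^*),\qquad\beta:=\frac{\kappa-1}4.
\]
On each channel it is a shifted finite difference Laplacian on the half-line, and $1\leq\Lh\leq\kappa$. To a shift $t\geq0$ we attach the coordinates
\[
y:=\ln\frac{\kappa(1+t)}{\kappa+t}\in[0,\ln\kappa),\qquad\theta:=\frac{\ln\kappa-y}4,\qquad z:=\tanh\theta,
\]
and write $\theta(y)$, $z(y)$ if needed. Then $1+t=\beta(1-z)^2/z$ and $\kappa+t=\beta(1+z)^2/z$. From this and $S^*S=1$ one finds
\begin{gather}
(\Lh+t)^{-1}=\frac z\beta(1-zS)^{-1}(1-zS^*)^{-1},\label{eq:factor}\\
\frac{z^2}\beta\,dt=\frac{(1-z^2)^2}4\,dy,\qquad\scp{\xi_{z(y)}}{\xi_{z(y')}}=\sech\frac{y-y'}4.\label{eq:coord}
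\end{gather}
Given $Y$ as in \eqref{eq:Y}, let $\nu:=\lceil Y\rceil$ and $z_j:=z(j)$ for $0\leq j<\nu$. The datum has the same mass at each of these scales:
\[
\fh:=\nu^{-1/2}\sum_{j<\nu}\xi_{z_j}\otimes e_j,\qquad\W_0:=\Span\{\xi_{z_j}\otimes e_j:j<\nu\}.
\]
We denote by $\Sig$ the sum of these $\nu$ channels. It contains $\Lh^{-s}\fh$.

For a tuple $h=(h_1,\dots,h_d)$ and a finite-dimensional subspace $\W$, let $\vol(h;\W)$ be the square root of the Gram determinant of the components of the $h_i$ orthogonal to $\W$. We write $\vol(h):=\vol(h;\{0\})$.
\begin{Lemma}\label{lm:vol}
The volume has the following properties.
\begin{enumerate}
\item $\vol(h;\W)\leq\prod_i\dist(h_i,\W)$.
\item If $\Xi$ is a contraction with $\Xi\W\subset\W'$, then $\vol(\Xi h;\W')\leq\vol(h;\W)$.
\item If $\dist(w,\W+\Span h)\geq\varrho\|w\|$, then $\vol(h;\W+\R w)\geq\varrho\vol(h;\W)$.
\end{enumerate}
\end{Lemma}
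\begin{proof}
The first claim is Hadamard's inequality. In the second one, the two Gram matrices are ordered. For the third one we may assume $w\neq0$ and evaluate $\vol((h,w);\W)$ in two ways, which gives
\[
\vol(h;\W+\R w)\dist(w,\W)=\vol(h;\W)\dist(w,\W+\Span h).\qedhere
\]
\end{proof}

\subsection{An adverse preconditioner}
We maintain a space $\W\subset\Hil$, initially $\W_0$, which contains everything the algorithm has seen. It is always finite-dimensional and occupies finitely many channels. The other channels are called \emph{fresh}. There are three kinds of moves: adding the vector $1\otimes e$ of a fresh channel to $\W$, a product with some $v\in\W$, and a preconditioning step with some $v\in\W$.
\begin{Lemma}\label{lm:adversary}
There is a rule for answering and for enlarging $\W$ such that, after any finite sequence of moves with at most $n$ preconditioning steps and $m$ products, the following holds.
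\begin{enumerate}
\item $\W$ contains all answers and is invariant under $S^*$.
\item The answers are $\Lh v$ and $\Ph_tv$, where the $\Ph_t$ are symmetric operators with $(\Lh+t)^{-1}\leq\Ph_t\leq\Lambda(\Lh+t)^{-1}$.
\item For every tuple $h$ in $\Sig$,
\begin{align}\label{eq:volume}
\vol(h;\W)\geq\varrho^n\vol(S^{*m}h;\W_0).
\end{align}
\end{enumerate}
\end{Lemma}
\begin{proof}
We go through the moves and check that each one preserves the invariance of $\W$.

\emph{Fresh vectors.} A vector $\xi_z\otimes e$ in a fresh channel is an eigenvector of $S^*$ and orthogonal to $\W+\Sig$. Adding it does not change $\vol(h;\W)$. The case $z=0$ is the first kind of move.

\emph{Products.} We answer $\Lh v$ and pass to $\W':=\W+\R Sv$, which contains the answer. Since $S^*\W'\subset\W$, Lemma \ref{lm:vol}(2) gives $\vol(h;\W')\geq\vol(S^*h;\W)$.

\emph{Preconditioning steps.} We will insert a perturbation between the two factors in \eqref{eq:factor}. It is a disguised copy of
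\[
G:=(1+\varrho)^2(1-\varrho S)^{-1}(1-\varrho S^*)^{-1},\qquad1\leq G\leq\Lambda.
\]
For each shift $t$ we keep an isometry $\jmath$ from a subspace of $\W$ into a private copy of $\Hil$, and a subspace $\mathcal{G}$ of its domain. Initially both subspaces are trivial. We maintain the properties
\begin{align}\label{eq:invariant}
\operatorname{range}\jmath=\mathcal{N}+\mathcal{Y},\quad\mathcal{N}\subset\ker S^*,\quad\mathcal{Y}=\jmath\mathcal{G},\quad S^*\mathcal{Y}\subset\mathcal{Y},\quad C_z\mathcal{G}\subset\W,
\end{align}
where $z$ belongs to $t$. Upon a request $(t,v)$, we first extend $\jmath$ to all of $\W$. To this end we map an orthonormal basis of the missing directions to vectors $1\otimes e$ in unused channels of the private copy, which enlarges $\mathcal{N}$. Next, we set
\[
\varphi:=(1-zS^*)^{-1}v\in\W,\qquad\Psi:=G\jmath\varphi.
\]
Because $(S^*-\varrho)(1-\varrho S)^{-1}=S^*$ and $S^*(\mathcal{N}+\mathcal{Y})\subset\mathcal{Y}$, there holds
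\[
(S^*-\varrho)\Psi=(1+\varrho)^2(1-\varrho S^*)^{-1}S^*\jmath\varphi\in\mathcal{Y}.
\]
Thus $\mathcal{Y}+\R\Psi$ is invariant under $S^*$, and
\begin{align}\label{eq:fresh}
\dist(\Psi,\mathcal{N}+\mathcal{Y})\geq\dist(S^*\Psi,\mathcal{Y})=\varrho\dist(\Psi,\mathcal{Y}).
\end{align}
If $\Psi$ is not in the range of $\jmath$, we add a fresh vector $\xi:=\xi_z\otimes e$ to $\W$, and let $\jmath\xi$ be the normalized component of $\Psi$ orthogonal to $\mathcal{N}+\mathcal{Y}$. In either case, $\psi:=\jmath^{-1}\Psi$ is now defined, and we answer
\[
\frac z\beta(1-zS)^{-1}\psi.
\]
In the case where no $\xi$ was added, \eqref{eq:fresh} shows $\psi\in\mathcal{G}$. By \eqref{eq:Cz} and \eqref{eq:invariant}, the answer then lies in $\W$ and nothing changes.

Otherwise we pass to $\W':=\W+\R C_z\psi$, where $\W$ already includes $\xi$, and we add $\psi$ to $\mathcal{G}$. This preserves \eqref{eq:invariant}. By \eqref{eq:Cz}, $\W'$ is spanned by $\W$ and $x:=(1-zS)^{-1}\psi$. It is invariant, since $S^*x=S^*\psi+zx$. Let $\psi_0$ be the orthogonal projection of $\psi$ onto the previous $\mathcal{G}$ and $w:=C_z(\psi-\psi_0)$, so that $\W'=\W+\R w$. The unit vector $C_z\xi$ lies in the channel of $\xi$ and is orthogonal to $\xi$, hence to $\W+\Sig$. Therefore, by \eqref{eq:fresh},
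\[
\dist(w,\W+\Sig)\geq\scp w{C_z\xi}=\scp{\psi-\psi_0}\xi\geq\varrho\|\psi-\psi_0\|=\varrho\|w\|.
\]
Lemma \ref{lm:vol}(3) yields $\vol(h;\W')\geq\varrho\vol(h;\W)$.

Since $S^*\Sig\subset\Sig$, these estimates can be chained from the last move to the first one. This proves \eqref{eq:volume}, where Lemma \ref{lm:vol}(2) accounts for unused products. For the second claim, let $G_t$ be $\jmath^*G\jmath$ on the final domain of the isometry of $t$, and the identity on its orthogonal complement. Then $1\leq G_t\leq\Lambda$ and $G_t\varphi=\psi$ for every request with this shift. In view of \eqref{eq:factor}, we may take $\Ph_t:=\frac z\beta(1-zS)^{-1}G_t(1-zS^*)^{-1}$.
\end{proof}
An algorithm lives in $\R^N$ and may submit arbitrary vectors. The following lemma shows that this does not help.
\begin{Lemma}\label{lm:transfer}
Under the assumptions of Theorem \ref{th:lower} there is a finite-dimensional $S^*$-invariant space $\W\subset\Hil$ which satisfies \eqref{eq:volume} and $\dist(\Lh^{-s}\fh,\W)\leq3\eps$.
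\end{Lemma}
\begin{proof}
See Appendix.
\end{proof}

\subsection{Proof of the lower bound}
The last ingredient is a large parallelepiped generated by the solution.
\begin{Lemma}\label{lm:det}
Let $k\geq2$ and $c\in(0,1]$, and let $Y$ satisfy \eqref{eq:Y}. Let $w\geq0$ be integrable on $(0,\ln\kappa)$ with $w(y)\geq ce^{-sy}$ on $(0,Y)$. Then there are multipliers $g_1,\dots,g_d$, $0\leq d\leq kY$, such that the vectors
\[
\tilde h_i:=\int_0^{\ln\kappa}g_i(z)\,\xi_z\,w(y)\,dy,\qquad z=z(y),
\]
satisfy, with an absolute constant $C$,
\[
\ln\vol(\tilde h)+kd\geq\frac1{4\pi^2}\int_0^Y(k-sy)^2\,dy-CkY\ln\frac{kY}c.
\]
\end{Lemma}
\begin{proof}
See Appendix.
\end{proof}
\begin{proof}[Proof of Theorem \ref{th:lower}]
Let $\W$ be as in Lemma \ref{lm:transfer}. For any multipliers $g_1,\dots,g_d$ we set $h_i:=g_i(S^*)\Lh^{-s}\fh\in\Sig$. As $g_i(S^*)$ is a contraction that leaves $\W$ invariant, $\dist(h_i,\W)\leq3\eps$. The map
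\[
\Xi:\Sig\to H^2,\qquad\Xi\sum_{j<\nu}v_j\otimes e_j:=\nu^{-1/2}\sum_{j<\nu}C_{z_j}^*v_j,
\]
is a contraction which commutes with $S^*$ and vanishes on $\W_0$. Lemma \ref{lm:vol} and \eqref{eq:volume} thus give
\begin{align}\label{eq:chain}
(3\eps)^d\geq\vol(h;\W)\geq\varrho^n\vol(S^{*m}h;\W_0)\geq\varrho^n\vol(\Xi S^{*m}h).
\end{align}
To compute the vectors on the right, we use \eqref{eq:factor} and the partial fraction decomposition
\[
\frac1{(1-z\zeta)(1-z_j\zeta)}=\frac1{z-z_j}\Big(\frac z{1-z\zeta}-\frac{z_j}{1-z_j\zeta}\Big).
\]
The operator $C_{z_j}^*$ annihilates the second fraction and multiplies the first one by $b_{z_j}(z)$. Hence
\[
C_{z_j}^*(\Lh+t)^{-1}\xi_{z_j}=\frac{z^2}\beta\,\frac{\sqrt{1-z_j^2}}{(1-zz_j)^2\sqrt{1-z^2}}\,\xi_z.
\]
Inserting this into \eqref{eq:bal} and using \eqref{eq:coord}, we find $\Xi S^{*m}h_i=\tilde h_i$ with the weight
\[
w(y)=\frac{c_s}{4\nu}\,t^{-s}z^m\sum_{j<\nu}\sech^2\Big(\frac{y-j}4\Big)\frac{\cosh\theta(j)}{\cosh\theta(y)}.
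\]
Let $0<y<Y$. Some $j<\nu$ satisfies $|y-j|\leq1$, so the sum is at least $e^{-3/4}$. By \eqref{eq:Y}, $e^{-2\theta}=\sqrt{e^y/\kappa}\leq1/(2m+2)$. This implies
\[
z^m\geq\Big(1-\frac1{m+1}\Big)^m\geq e^{-1},\qquad t=\frac{e^y-1}{1-e^y/\kappa}\leq\frac43e^y.
\]
Consequently, $w(y)\geq ce^{-sy}$ with $c:=c_s/(32\nu)$. We choose the multipliers from Lemma \ref{lm:det}. By \eqref{eq:chain},
\[
n\ln(1/\varrho)\geq\ln\vol(\tilde h)+kd-d\ln3,
\]
and the claim follows from $d\leq kY$ and $\nu\leq2Y$.
\end{proof}

\section{Examples}\label{sec:ex}
We evaluate Theorem \ref{th:key} in three typical situations. The comparisons refer to the a priori bounds of the respective methods, and no numerical experiments are reported.
\begin{Ex}
Let $\kappa\geq\eps^{-1/s}$. Then the optimal cost is $k^3/(12\pi^2s\ln(1/\varrho))$, independently of the mesh. The best uniform rational approximation on $[1,\infty)$ requires asymptotically $k^2/(4\pi^2s)$ solves \cite{Stahl}. Carrying them out with tolerance $\eps$ costs three times the optimum. In the worst case, this factor is all that any improvement of the inner or outer iteration can gain.
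\end{Ex}
\begin{Ex}
For the entire family, the error bound of \cite{DS2} decays like $e^{-C^*r}$ in the number $r$ of snapshots, where $C^*\sim\pi^2/(2\ln\kappa)$, see \cite{DHS}. It calls for $r\sim2k\ln\kappa/\pi^2$. Computing these snapshots with tolerance $\eps$ costs eight times as much as the algorithm of Section \ref{sec:rbm}. The order of complexity is already the optimal one.
\end{Ex}
\begin{Ex}
On a quasi-uniform mesh of size $h$, $\kappa$ is proportional to $h^{-2}$. If the algebraic error is to match a discretization error $\eps=h^a$, then
\[
n(\eps,\kappa;\{s\})\sim\frac{a^3-(a-2s)_+^3}{12\pi^2s\ln(1/\varrho)}\,|\ln h|^3.
\]
\end{Ex}
\begin{Rem}
Our results assume exact arithmetic, and the lower order terms of the algorithm have not been optimized. The lower bound concerns deterministic algorithms and the worst case over \eqref{eq:instance}. The hard instance is not a finite element matrix with its multigrid cycle, and particular operators, data, or preconditioners may be cheaper. A method that beats \eqref{eq:intro} must either randomize or use more about the problem than \eqref{eq:instance}. An example of such additional structure is the mesh hierarchy exploited by the sparse tensor approach of \cite{Banjai}.
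\end{Rem}

\section{Appendix}
\begin{proof}[Proof of Lemma \ref{lm:transfer}]
We run the algorithm with some unit vector $f\in\R^N$ against the rule of Lemma \ref{lm:adversary}. We keep the span $X\subset\R^N$ of all vectors exchanged so far and an isometry $\iota:X\to\W$, starting with $\iota f=\fh$. If the algorithm submits $v\notin X$, we add a fresh vector $1\otimes e$ to $\W$ and make it the image of the normalized component of $v$ orthogonal to $X$. We then compute the answer to $\iota v$ in the model. If it is not in $\iota X$, we extend $\iota$ by mapping a unit vector of $X^\perp$ to its normalized component orthogonal to $\iota X$. We return the preimage of the answer. The output $\tilde u$ is treated like a submitted vector. We interrupt the dialogue if the algorithm attempts to exceed $n$ steps or $m$ products. Thus $\dim X\leq2(n+m+1)$.

It remains to realize the dialogue by an instance. Let $\mathcal{Z}\subset\Hil$ be a space of dimension $N$ that contains $\iota X$, the vectors $(\Lh+t)^{-1}\iota v$ for all preconditioning steps $(t,v)$, and the vectors $(\Lh+\tau_j)^{-1}\fh$ for the shifts of $Q$. We extend $\iota$ and thereby identify $\R^N$ with $\mathcal{Z}$. Let $L$ be the compression of $\Lh$ to $\mathcal{Z}$. Then $1\leq L\leq\kappa$, and $L$ reproduces all products. Moreover, $(L+t)^{-1}v=(\Lh+t)^{-1}v$ whenever $v$ and the right-hand side belong to $\mathcal{Z}$. In particular, $Q(L)f=Q(\Lh)\fh$.

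Let $\Pi_t$ be the orthogonal projection onto $\mathcal{Z}$ with respect to $\|\cdot\|_{\Lh+t}$, and define
\[
P_t:=\Pi_t\Ph_t(\Lh+t)(L+t)^{-1}.
\]
For a requested pair $(t,v)$ we get $P_tv=\Pi_t\Ph_tv=\Ph_tv$. For arbitrary $x,x'\in\mathcal{Z}$ there holds
\[
\scp{P_t(L+t)x}{(L+t)x'}=\scp{\Ph_t(\Lh+t)x}{(\Lh+t)x'}.
\]
Hence $P_t$ is symmetric and inherits \eqref{eq:instance} from $\Ph_t$. On this instance the algorithm receives the same answers as in the dialogue. It was therefore not interrupted, and $\|\tilde u-L^{-s}f\|\leq\eps$. Comparing both $L^{-s}f$ and $\Lh^{-s}\fh$ with $Q(L)f=Q(\Lh)\fh$, we obtain $\|\tilde u-\Lh^{-s}\fh\|\leq3\eps$. Since $\tilde u\in\W$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:det}]
We distribute nodes $0<\eta_1<\dots<\eta_d\leq Y$ with the density $\varpi(y):=(k-sy)/(2\pi^2)$, that is,
\[
\int_0^{\eta_i}\varpi\,dy=i,\qquad d:=\Big\lfloor\int_0^Y\varpi\,dy\Big\rfloor\leq kY.
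\]
The points $0,\eta_1,\dots,\eta_d$ are more than $\tau_0:=1/(kY)$ apart. As $\varpi$ decreases and has mass at most one between consecutive nodes, before $\eta_1$, and on $[\eta_d,Y]$, we have
\begin{align}\label{eq:riemann}
\pi^2\sum_i\varpi(\eta_i)\geq\pi^2\int_0^Y\varpi^2\,dy-\pi^2\varpi(0)=\frac1{4\pi^2}\int_0^Y(k-sy)^2\,dy-\frac k2.
\end{align}
For $d=0$ the volume is one and \eqref{eq:riemann} is the claim. Let $d\geq1$, $\theta_i:=\theta(\eta_i)$, and $\lambda_i:=z(\eta_i)$. The Takenaka--Malmquist functions
\[
\chi_i:=\xi_{\lambda_i}\prod_{l<i}b_{\lambda_l}
\]
are an orthonormal basis of $\Span\{\xi_{\lambda_1},\dots,\xi_{\lambda_d}\}$. The maximum of $|\chi_i|$ on the disc is $e^{\theta_i}$, so $g_i:=e^{-\theta_i}\chi_i$ is a multiplier. Let $a(y)\in\R^d$ have the entries $\scp{\chi_i}{\xi_{z(y)}}=\chi_i(z(y))/\cosh\theta(y)$. Then
\[
\vol(\tilde h)\geq\det[\scp{\tilde h_i}{\chi_l}]=e^{-\sum_i\theta_i}\det\Gamma,\qquad\Gamma:=\int_0^{\ln\kappa}a(y)a(y)^T\cosh\theta(y)\,w(y)\,dy.
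\]
Restricting the integral to the disjoint intervals $[\eta_l-\tau_0,\eta_l]$, we find
\[
\Gamma\geq\frac c2\int_0^{\tau_0}\sum_le^{\theta_l-s\eta_l}\,a(\eta_l-\tau)a(\eta_l-\tau)^T\,d\tau.
\]
Monotonicity and concavity of $\ln\det$ yield
\begin{align}\label{eq:jensen}
\vol(\tilde h)\geq\Big(\frac{c\tau_0}2\Big)^de^{-s\sum_l\eta_l}\min_{0\leq\tau\leq\tau_0}\det[a_i(\eta_l-\tau)]^2.
\end{align}
By \eqref{eq:coord} and a change of basis, the squared determinant equals $\mathcal{D}(\tau)^2/\mathcal{D}(0)$, where, by Cauchy's formula,
\[
\mathcal{D}(\tau):=\det\Big[\sech\frac{\eta_i-\eta_l+\tau}4\Big]=\frac{\prod_{i<l}\sinh^2\frac{\eta_i-\eta_l}4}{\prod_{i,l}\cosh\frac{\eta_i-\eta_l+\tau}4}\geq e^{-d^2\tau/4}\,\mathcal{D}(0).
\]
Since $d\tau_0\leq1$, the minimum in \eqref{eq:jensen} is at least $e^{-d}\mathcal{D}(0)$. Furthermore,
\[
\ln\mathcal{D}(0)=-\sum_i\sum_{l\neq i}\Phi(\eta_l-\eta_i),\qquad\Phi(x):=\ln\coth\frac{|x|}4.
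\]
The function $\Phi$ decreases in $|x|$, has the integral $\pi^2$ over $\R$, and has a finite first absolute moment. We bound each term by the integral of $\Phi(y-\eta_i)\varpi(y)$ over the gap next to $\eta_l$ on the side of $\eta_i$. With $\varpi(y)\leq\varpi(\eta_i)+|y-\eta_i|$ this gives
\[
\sum_{l\neq i}\Phi(\eta_l-\eta_i)\leq\int_0^Y\Phi(y-\eta_i)\varpi(y)\,dy\leq\pi^2\varpi(\eta_i)+C.
\]
Inserting these bounds into \eqref{eq:jensen}, we arrive at
\[
\ln\vol(\tilde h)+kd\geq\sum_i\big(k-s\eta_i-\pi^2\varpi(\eta_i)\big)-Cd\ln\frac{kY}c.
\]
Each summand equals $\pi^2\varpi(\eta_i)$, and \eqref{eq:riemann} concludes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Banjai} L. Banjai, J. M. Melenk, R. H. Nochetto, E. Ot\'arola, A. J. Salgado, and Ch. Schwab, \emph{Tensor FEM for spectral fractional diffusion}, Found. Comput. Math. \textbf{19} (2019).
\bibitem{BT} B. Beckermann and A. Townsend, \emph{On the singular values of matrices with displacement structure}, SIAM J. Matrix Anal. Appl. \textbf{38} (2017).
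\bibitem{BGZ} A. Bonito, D. Guignard, and A. R. Zhang, \emph{Reduced basis approximations of the solutions to spectral fractional diffusion problems}, J. Numer. Math. \textbf{28} (2020).
\bibitem{BLP} A. Bonito, W. Lei, and J. E. Pasciak, \emph{On sinc quadrature approximations of fractional powers of regularly accretive operators}, J. Numer. Math. \textbf{27} (2019).
\bibitem{BP} A. Bonito and J. E. Pasciak, \emph{Numerical approximation of fractional powers of elliptic operators}, Math. Comp. \textbf{84} (2015).
\bibitem{BPV} J. H. Bramble, J. E. Pasciak, and P. S. Vassilevski, \emph{Computational scales of Sobolev norms with application to preconditioning}, Math. Comp. \textbf{69} (2000).
\bibitem{DH} T. Danczul and C. Hofreither, \emph{On rational Krylov and reduced basis methods for fractional diffusion}, arXiv:2102.13540.
\bibitem{DHS} T. Danczul, C. Hofreither, and J. Sch\"oberl, \emph{A unified rational Krylov method for elliptic and parabolic fractional diffusion problems}, arXiv:2103.13068.
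\bibitem{DS1} T. Danczul and J. Sch\"oberl, \emph{A reduced basis method for fractional diffusion operators I}, Numer. Math. \textbf{151} (2022).
\bibitem{DS2} T. Danczul and J. Sch\"oberl, \emph{A reduced basis method for fractional diffusion operators II}, arXiv:2005.03574.
\bibitem{DMS} S. Demko, W. F. Moss, and P. W. Smith, \emph{Decay rates for inverses of band matrices}, Math. Comp. \textbf{43} (1984).
\bibitem{DEM} M. Derezi\'nski, E. N. Epperly, and R. A. Meyer, \emph{The matrix-vector complexity of $Ax=b$}, arXiv:2602.04842.
\bibitem{EH} J. van den Eshof and M. Hochbruck, \emph{Preconditioning Lanczos approximations to the matrix exponential}, SIAM J. Sci. Comput. \textbf{27} (2006).
\bibitem{GS} S. G\"uttel and M. Schweitzer, \emph{A comparison of limited-memory Krylov methods for Stieltjes functions of Hermitian matrices}, arXiv:2006.05922.
\bibitem{Hack} W. Hackbusch, \emph{Multi-grid methods and applications}, Springer, 1985.
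\bibitem{BURA} S. Harizanov, R. Lazarov, S. Margenov, P. Marinov, and J. Pasciak, \emph{Analysis of numerical methods for spectral fractional elliptic equations based on the best uniform rational approximation}, J. Comput. Phys. \textbf{408} (2020).
\bibitem{Hof} C. Hofreither, \emph{A unified view of some numerical methods for fractional diffusion}, Comput. Math. Appl. \textbf{80} (2020).
\bibitem{KF} P. K\"urschner and M. A. Freitag, \emph{Inexact methods for the low rank solution to large scale Lyapunov equations}, arXiv:1809.06903.
\bibitem{LZZ} Y. Li, L. Zikatanov, and C. Zuo, \emph{A reduced conjugate gradient basis method for fractional diffusion}, arXiv:2305.18038.
\bibitem{MR} S. Massei and L. Robol, \emph{Rational Krylov for Stieltjes matrix functions: convergence and pole selection}, BIT \textbf{61} (2021).
\bibitem{Mor} J. Morgenstern, \emph{Note on a lower bound of the linear complexity of the fast Fourier transform}, J. ACM \textbf{20} (1973).
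\bibitem{Nem} A. S. Nemirovsky, \emph{Information-based complexity of linear operator equations}, J. Complexity \textbf{8} (1992).
\bibitem{OR} M. A. Olshanskii and A. Reusken, \emph{On the convergence of a multigrid method for linear reaction-diffusion problems}, Computing \textbf{65} (2000).
\bibitem{Otsuka} M. Otsuka, F. Tatsuoka, T. Sogabe, K. Takeda, and S.-L. Zhang, \emph{Error control technique of quadrature-based algorithms for the action of real powers of a Hermitian positive-definite matrix}, arXiv:2604.03923.
\bibitem{RH} G. Ramirez-Hidalgo, \emph{An integral-based framework for preconditioning $f(A)b$}, arXiv:2608.01003.
\bibitem{Saad} Y. Saad, \emph{Iterative methods for sparse linear systems}, 2nd ed., SIAM, 2003.
\bibitem{SS} V. Simoncini and D. B. Szyld, \emph{Theory of inexact Krylov subspace methods and applications to scientific computing}, SIAM J. Sci. Comput. \textbf{25} (2003).
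\bibitem{Stahl} H. Stahl, \emph{Best uniform rational approximation of $x^\alpha$ on $[0,1]$}, Acta Math. \textbf{190} (2003).
\end{thebibliography}
\end{document}
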